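# A phase-space approach to the stability of strongly chirped dissipative solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strongly chirped dissipative soliton of the cubic-quintic Ginzburg–Landau equation behaves as a steady flow with two sonic points. We prove that its stability in the full equation is governed by one ordinary differential equation posed between these points. The lower soliton branch is always unstable. The upper branch is nonlinearly orbitally stable, with a spectral gap independent of the chirp, whenever the core of its Rayleigh–Jeans spectrum is no wider than the cut-off. This covers the whole range from the fidelity curve to the dissipative soliton resonance. For weak quintic saturation the upper branch is unstable too. We also obtain closed formulas for the phase and timing fluctuations caused by a smooth random perturbation. They depend on the perturbation only at the two sonic points.

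## 1 Introduction

A laser at normal dispersion stores energy in a long, strongly chirped pulse called a dissipative soliton (DS). Kalashnikov and Cherkas [1] treat this pulse as a "squeezed state" in phase space. They argue that the large chirp justifies geometrical optics, that the internal energy flow stabilizes the pulse, and that its statistics should be calculable without sampling. Here we find out when the stabilization takes place, prove it, and carry out such a calculation.

The leading-order profile is due to Podivilov and Kalashnikov [2,3]. It has two branches, and the upper one reaches the dissipative soliton resonance [4], where the energy diverges. Its stability has been studied numerically [5], and numerical Fredholm determinants are now available for Ginzburg–Landau pulses [6]. Perturbative stability theorems such as [7] start from the bright Schrödinger soliton, which does not exist at normal dispersion. The recent review [8] stresses that the resonance describes an asymptotic family of solutions and does not assert their stability. We know of no earlier stability proof in this regime. For the purely cubic equation, the exact pulse [9] and its instabilities and collapse [10] have long been studied.

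Three ideas are borrowed. A sonic point acts as a horizon for sound [11]. Derivatives of a wave gain damping at a horizon, so that its modes can be selected by regularity [12,13]. Smooth transonic profiles can control a defocusing Schrödinger equation, as in the blow-up construction of [14]. The new ingredients are an energy estimate that is uniform in the chirp at all frequencies, and a pair of flux identities that exclude growing modes.

## 2 A strongly chirped dissipative soliton

When the dissipative terms are smaller than the conservative ones by a factor $\varepsilon$, the equation takes the following form in slow variables:

$$
\psi_t=\Big(\frac{i\varepsilon}{2}+a\varepsilon^2\Big)\psi''-\frac{i}{\varepsilon}|\psi|^2\psi+g(|\psi|^2)\psi,\qquad g(\rho)=-\sigma+\kappa\rho-\zeta\rho^2. \tag{2.1}
$$

Here $x\in\mathbb R$, a prime is $\partial_x$, and $a,\sigma>0$, $\zeta\ge0$ are constants. The chirp is of order $1/\varepsilon$. Up to conjugation and scaling, $\zeta=0$ gives Eq. (4.10) of [1] with normal dispersion and linear loss.

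For $\psi=Re^{i(\varphi-\mu t)/\varepsilon}$ with $\rho=R^2$ and $u=\varphi'$, the stationary equations are

$$
u\frac{R'}{R}+\frac{u'}2-g(\rho)+au^2=a\varepsilon^2\frac{R''}{R},\qquad
\mu-\rho-\frac{u^2}{2}=\varepsilon^2q, \tag{2.2}
$$

where $q=-R''/(2R)-2auR'/R-au'$.

Let us recall the solution at $\varepsilon=0$ [2]. The equations give $(\rho-u^2)u'=2\rho(g-au^2)$, so smoothness requires $g(\rho)=a\rho$ at the *sonic points*, where $\rho=u^2$. By rescaling $\psi,x,t,\varepsilon$ we make $\rho=u^2=u'=1$ there. Two parameters $b,\delta$ remain:

$$
g(\rho)=a\rho-\tfrac34(\rho-1)\,[2b(\rho-1)+\delta],\qquad 4a=2+\delta .
$$

The profile has $\mu=3/2$ and

$$
\rho=\frac{3-u^2}{2},\qquad u'=m:=\rho n,\qquad n:=1-b(\rho-1),\qquad u(0)=0. \tag{2.3}
$$

We fix parameters with

$$
0\le b<2,\qquad -2<\delta<2b,\qquad \delta\ne0. \tag{2.4}
$$

The first two conditions say that $\zeta\ge0$ and $n,a,\sigma>0$. The *upper branch* is $\delta>0$, the *lower branch* is $\delta<0$, and they meet at $\delta=0$. The function $u$ increases from $-\sqrt3$ to $\sqrt3$, and $\rho$ decays exponentially. The sonic points $x=\pm x_s$ correspond to $u=\pm1$.

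In phase space this pulse is the measure $\rho\,dx$ on the curve $k=u(x)$. Its spectrum is $1/n$, which for $b>0$ is the truncated Rayleigh–Jeans distribution

$$
\frac{2/b}{k^2+\Xi^2},\qquad |k|<\sqrt3,\qquad \Xi^2=\frac{2-b}{b}.
$$

The core width $\Xi$ equals the cut-off at $b=1/2$, the "fidelity curve" of [8]. The resonance is the limit $b\to2$.

Put $\Delta=\rho-u^2=3(\rho-1)$ and $K=\frac53b\rho-n+\frac\delta3$. Using $u$ as the independent variable, consider

$$
\Delta m^2\theta_{uu}=\lambda\,\big[\,2um\,\theta_u+(\lambda+\delta+\Delta K)\theta\,\big]. \tag{2.5}
$$

Let $\theta(u;\lambda)$ be the solution analytic at $u=1$ with $\theta=1$ and $\theta_u=-(\lambda+\delta)/2$ there. Define

$$
E(\lambda)=\theta(0;\lambda)\,\theta_u(0;\lambda).
$$

**Theorem 1 (reduction).** *For small $\varepsilon$, Eq. (2.1) has an even solution $\Psi_\varepsilon(x)e^{-i(3/2+o(1))t/\varepsilon}$ with $e^{-i\varphi/\varepsilon}\Psi_\varepsilon\to\sqrt\rho$ in $H^1$, where $\varphi=\int_0^xu$. Its linearization $\mathcal L_\varepsilon$ in the rotating frame has a semisimple double eigenvalue $0$.*

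*(i) Suppose $E$ has no zero in $\operatorname{Re}\lambda\ge0$. Then the rest of the spectrum lies in $\operatorname{Re}\lambda\le-\gamma$, with $\gamma>0$ independent of $\varepsilon$. Every solution that starts sufficiently close to $\Psi_\varepsilon$ in $H^1$ stays close and converges exponentially to a translated and phase-shifted copy of the soliton.*

*(ii) Every zero of $E$ in $\operatorname{Re}\lambda>0$ is a limit of eigenvalues of $\mathcal L_\varepsilon$.*

**Theorem 2 (stability).** *For small $\varepsilon$:*

*(a) If $\delta>0$ and $b\ge1/2$, the soliton is stable in the sense of Theorem 1(i).*

*(b) If $\delta<0$, it has an eigenvalue with positive real part. This includes the cubic case $b=0$.*

*(c) There is $b_*>0$ such that, if $\delta>0$ and $b<b_*$, it has at least two eigenvalues with positive real part.*

For a pair of functions $(p,\theta)$, set

$$
I_\pm=(\delta\theta\pm\theta'-2p)\big|_{x=\pm x_s}.
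$$

**Theorem 3 (response).** *Let $p,\theta$ be real and bounded together with all their derivatives. The spectral projection of the perturbation $\Psi_\varepsilon(p+i\theta/\varepsilon)$ onto $\ker\mathcal L_\varepsilon$ is $c_1\,i\Psi_\varepsilon/\varepsilon+c_2\Psi_\varepsilon'$, where*

$$
c_1\to\frac{I_++I_-}{2\delta},\qquad c_2\to\frac{I_+-I_-}{8a}\qquad(\varepsilon\to0). \tag{2.6}
$$

*If $\theta=0$ and $p$ is a centered stationary random field with smooth covariance $\Gamma(x-y)$, then*

$$
\langle c_1^2\rangle\to\frac{2[\Gamma(0)+\Gamma(2x_s)]}{\delta^2},\qquad
\langle c_2^2\rangle\to\frac{\Gamma(0)-\Gamma(2x_s)}{8a^2},\qquad
\langle c_1c_2\rangle\to0. \tag{2.7}
$$

For a stable soliton, $c_1/\varepsilon$ and $-c_2$ are the permanent phase and timing shifts in linear response.

## 3 The relation with a transonic flow

Write a perturbed field as $e^{i(\varphi-\mu t)/\varepsilon}(R+P+i\Theta/\varepsilon)$. Put $U=(P,\Theta)$ and $T=u\partial_x+u'/2$. The linearization $U_t=L_\varepsilon U$ is

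$$
\begin{aligned}
P_t&=-\tfrac12\Theta''-TP+a(\varepsilon^2P''-u^2P-2T\Theta)+(g+2\rho g_\rho)P-q\Theta,\\
\Theta_t&=\tfrac12\varepsilon^2P''-2\rho P-T\Theta+a(\varepsilon^2\Theta''-u^2\Theta+2\varepsilon^2TP)+g\Theta+\varepsilon^2qP,
\end{aligned} \tag{3.1}
$$

where $\varepsilon^2q=\mu-\rho-u^2/2$. In spectral questions $P$ and $\Theta$ may be complex.

Let $L_0$ be this operator at $\varepsilon=0$, with the profile (2.3) and with $q$ as given below (2.2). In the variables $U=R\,(p,\theta)$, $r=2\rho p$, $v=\theta'$, it describes sound in a moving gas:

$$
r_t+(ur+\rho v)'=Gr-4a\rho uv,\qquad \theta_t+uv+r=0. \tag{3.2}
$$

Here $G=2(g-au^2)+2\rho g_\rho$. Put $m_\rho=n-b\rho$, so that $m_u=-um_\rho$. Substitution of (2.3) gives

$$
G=m-\delta-\Delta K,\qquad G+4a\rho-3m=\Delta m_\rho .
$$

Hence, with $h=r+uv$,

$$
(ur+\rho v)'-Gr+4a\rho uv=\Delta m\,(v/m)'+uh'+(\delta+\Delta K)h. \tag{3.3}
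$$

For a mode proportional to $e^{\lambda t}$ we have $h=-\lambda\theta$, and (3.2) becomes (2.5). At $\lambda=0$ the $C^2$ solutions are spanned by $1$ and $u$. They give the phase and translation modes

$$
Z_1=(0,R),\qquad Z_2=(R',uR).
$$

At $x=x_s$, system (3.2) reads

$$
r_t=-r'-v'-\delta r-(1+\delta)v,\qquad v_t=-r'-v'-v,\qquad \theta_t=-r-v.
$$

Thus $\delta\theta+v-r$ is conserved there. With the reflected statement, this gives for every $U\in C^3$

$$
I_\pm(L_0U)=0,\qquad I_\pm(Z_1)=\delta,\qquad I_\pm(Z_2)=\pm4a. \tag{3.4}
$$

**Lemma 1.** *The function $E$ is analytic for $\operatorname{Re}\lambda>-3/2$, and $E(0)=-a\delta\neq0$. For $\lambda\ne0$ in this half-plane, (2.5) has a nonzero $C^2$ solution on $(-\sqrt3,\sqrt3)$ if and only if $E(\lambda)=0$.*

*Proof.* The point $u=1$ is regular singular, with exponents $0$ and $1-2\lambda/3$. In the series $\sum d_j(1-u)^j$ take $d_0=1$ and $d_1=(\lambda+\delta)/2$. For $j\ge2$ the recursion divides by $j(3j-3+2\lambda)\neq0$. The Frobenius series is therefore analytic in $\lambda$ and continuous in $(b,\delta)$. At $\lambda=0$ it equals $1+\delta(1-u)/2$, which gives $E(0)$.

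For $\lambda\neq0$ the second solution behaves as $|1-u|^{1-2\lambda/3}$, or as a logarithm when $\lambda=3/2$. It is not $C^2$ on either side of $u=1$. So every $C^2$ solution is a multiple of $\theta(\cdot\,;\lambda)$ on $[0,\sqrt3)$. The equation is invariant under $u\to-u$, and taking even and odd parts finishes the proof. ∎

**Lemma 2.** *If $\delta<0$, then $E$ has a positive zero. If $\delta>0$ and $b$ is small, it has two.*

*Proof.* Take $\lambda>0$ so large that $\lambda+\delta+\Delta K>0$ on $[0,1]$. Then $\theta_u(1)<0$. At a largest zero of $\theta_u$ in $[0,1)$ we would have $\theta>0$, hence $\theta_{uu}>0$, which is impossible. Thus $\theta_u(0;\lambda)<0$ for large $\lambda$. Since $\theta_u(0;0)=-\delta/2$, the first claim follows.

At $b=\delta=0$ we have $m=\rho$ and $K=-1$. The function $y=\partial_\lambda\theta|_{\lambda=0}$ satisfies $y_{uu}=-\rho^{-2}$ and $y_u(1)=-1/2$. As $\int_0^1\rho\,du=4/3$, Jensen's inequality gives

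$$
y_u(0)=-\frac12+\int_0^1\frac{du}{\rho^2}\ge-\frac12+\frac9{16}>0.
$$

So $\theta_u(0;\lambda_1)>0$ for some $\lambda_1>0$. This persists when $0<\delta<2b$ and $b$ is small. The same function is then negative at $\lambda=0$ and for large $\lambda$, so it has two zeros. ∎

**Lemma 3.** *If $\delta>0$ and $b\ge1/2$, then $E$ has no zero in $\operatorname{Re}\lambda\ge0$.*

*Proof.* Suppose $\lambda$ is such a zero. Work on $0\le u\le1$, with $v=m\theta_u$ and $r=-\lambda\theta-uv$.

*The first flux.* Put

$$
Y=2um\theta_u+(\lambda+\delta)\theta,\qquad Q=um|\theta_u|^2+\operatorname{Re}\big[(\lambda+\delta)\theta\bar\theta_u\big].
$$

Then $Y(1)=0$, $Q(0)=0$ and $Q(1)=-|\lambda+\delta|^2/4$. Differentiation and (2.5) give

$$
Q_u=\big[(um)_u+\delta+\operatorname{Re}\lambda\big]|\theta_u|^2+\operatorname{Re}(\bar Y\theta_{uu}),\qquad
\theta_{uu}=\frac{\lambda Y}{\Delta m^2}+\frac{\lambda K\theta}{m^2}.
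$$

We also have $\operatorname{Re}(\lambda\theta\bar Y)=|r|^2-u^2|v|^2+\delta\operatorname{Re}\lambda\,|\theta|^2$ and

$$
(um)_u+\delta-Ku^2=\rho W,\qquad W:=n-\tfrac23bu^2+\tfrac23\delta=1-\tfrac b2-\tfrac b6u^2+\tfrac23\delta.
$$

Integrating, we obtain

$$
\int_0^1\frac{K|r|^2+\rho W|v|^2}{m^2}\,du
=-\frac{|\lambda+\delta|^2}{4}-\operatorname{Re}\lambda\int_0^1\Big(|\theta_u|^2+\frac{|Y|^2}{\Delta m^2}+\frac{\delta K|\theta|^2}{m^2}\Big)du. \tag{3.5}
$$

The right side is negative. If $5b+\delta\ge3$, this is clear because $K\ge(5b+\delta-3)/3\ge0$. Otherwise $\frac12\le b<\frac35$ and $\delta<\frac12$, so $K\ge-\frac16$ and $m\ge1$. Since $\int|\theta|^2\le2+2\int|\theta_u|^2$, the right side is then at most $-|\lambda+\delta|^2/4+\delta\operatorname{Re}\lambda/3<0$.

*The second flux.* The acoustic energy flux $\Phi=u(|r|^2+\rho|v|^2)+2\rho\operatorname{Re}(r\bar v)$ vanishes at $u=0$ and equals $|r+v|^2$ at $u=1$. From (3.2),

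$$
\Phi'+um_\rho\Phi=-2\operatorname{Re}\lambda\,(|r|^2+\rho|v|^2)-B,
$$

$$
B=(2\Delta K+2\delta-M)|r|^2+2\rho uS\operatorname{Re}(r\bar v)+\rho^2(n+bu^2)|v|^2,
$$

where $M=m+u^2m_\rho$ and $S=1+\delta+b(2\rho-1)$. Note that $M=n(\rho+u^2)-b\rho u^2$ decreases with $b$.

For a weight $w(u)\ge0$, integrate $(w\Phi/m)'$ over $[0,x_s]$ and combine the result with (3.5):

$$
\int_0^1\frac{A\,du}{m^2}<0,\qquad A:=K|r|^2+\rho W|v|^2+wB-mw_u\Phi. \tag{3.6}
$$

Write $A=A_{11}|r|^2+2A_{12}\operatorname{Re}(r\bar v)+A_{22}|v|^2$. We get a contradiction by choosing $w$ so that $A\ge0$.

*Case 1: $5b+\delta\ge3$ and $b\le\frac32+\delta$.* Here $K,W\ge0$, so $w=0$ suffices.

*Case 2: $b>\frac32+\delta$.* Take $w=\frac13$ and put $z=2\rho-1\in[1,2]$. Then $n\ge u^2$ and

$$
K\ge z\big(\tfrac53b-1\big),\qquad M\le\tfrac18(3-8u^2+9u^4)\le\tfrac12,\qquad S\le z\big(2b-\tfrac12\big).
$$

It follows that $A_{12}=\rho uS/3$ and

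$$
A_{11}\ge Kz-\tfrac16\ge\frac{z^2(10b-7)}6,
$$

$$
A_{22}\ge\rho\Big[n\Big(1+\frac\rho3\Big)-\frac{bu^2(2-\rho)}3\Big]\ge\rho u^2\big(\rho-\tfrac13\big)\ge\tfrac23\rho^2u^2.
$$

The determinant is at least $\frac19\rho^2u^2z^2\,[\frac74-(2b-3)^2]\ge0$.

*Case 3: $5b+\delta<3$.* Take $w=\Delta/9$ and put $s=\rho-1\in[0,\frac12]$, so that $u^2=1-2s$. From $\frac12\le b<\frac35$ we get $m\ge1$ and

$$
K\ge\frac{8s-1+2\delta}{6},\qquad M\le\tfrac32(1-s+s^2),\qquad W\ge\frac{3+s}5.
$$

Therefore

$$
\begin{aligned}
A_{11}&=K(1+2s^2)+\frac{s(2\delta-M)+u^2m}{3}\ge\frac{1+s+s^2+13s^3+2\delta}{6}\ge\frac{\rho(1+\delta)}6,\\
A_{22}&\ge\rho\Big(W+\frac{1-s}{3}\Big)\ge\frac{13\rho}{15},\\
A_{12}&=\frac{\rho u}{3}\,[1+s(2+\delta+bs)].
\end{aligned}
$$

Let $c=\frac73+\delta$. The arithmetic–geometric mean inequality and $\delta<\frac12$ give

$$
\frac{9A_{12}^2}{\rho^2}\le(1-2s)(1+cs)^2\le\frac{(c+2)^3}{27c}\le\frac{2197}{1701}(1+\delta)<\frac{13}{10}(1+\delta)\le\frac{9A_{11}A_{22}}{\rho^2}.
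$$

So $A\ge0$ in every case. ∎

## 4 Beyond geometrical optics

The limit $\varepsilon\to0$ removes highest derivatives from (3.1). Section 3 alone therefore does not exclude instabilities at frequencies that grow with the chirp. We exclude them by one uniform estimate, which we prove around an accurate approximate soliton.

**The approximate soliton.** Seek a formal solution of (2.2) in the form

$$
R\exp\sum_{j\ge1}\varepsilon^{2j}p_j,\qquad u+\sum_{j\ge1}\varepsilon^{2j}v_j,\qquad \tfrac32+\sum_{j\ge1}\varepsilon^{2j}\mu_j,
$$

with $p_j$ even and $v_j$ odd. At order $j$, the second equation says that $2\rho p_j+uv_j-\mu_j$ is known from lower orders. By (3.3), the first becomes

$$
\Delta m\,(v_j/m)'+(\delta+\Delta K)\mu_j=f_j,
$$

with $f_j$ known, smooth and even. Choose $\mu_j=f_j(x_s)/\delta$. Division by $\Delta m$ and integration from $0$ then give smooth $v_j$ and $p_j$.

For large $|x|$, eliminate $v_j$ instead. This gives $(u-\rho/u)p_j'+O(\rho)p_j=\tilde f_j$, where by induction $\tilde f_j$ and its derivatives grow at most polynomially. The same growth bound follows for $p_j$ and $v_j$.

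Truncate the sums at order $J$. Multiply the first two by $\chi(x/\log^2\varepsilon)$, where $\chi$ is an even cut-off equal to $1$ near $0$. Call the results $R_\varepsilon,u_\varepsilon,\mu_\varepsilon$, and put $\varphi_\varepsilon=\int_0^xu_\varepsilon$. Since $R$ decays exponentially, the residual in the variables $(P,\Theta)$ is $O(\varepsilon^{2J})$ in every Sobolev norm. Moreover,

$$
q_\varepsilon:=\varepsilon^{-2}\big(\mu_\varepsilon-R_\varepsilon^2-u_\varepsilon^2/2\big)=\chi q+(1-\chi)\mu_1+o(1)
$$

uniformly, with all derivatives.

From now on $L_\varepsilon$ is (3.1) with these coefficients, whose subscripts we drop in the rest of this section. The functions $u,q$ and their derivatives are uniformly bounded. For $k\ge1$ and some $c>0$,

$$
|\rho^{(k)}|\le C_k\rho,\quad |u^{(k)}|\le C_k\rho+o(1),\quad u'\ge c\rho-o(1),\quad u\rho'\le o(1)\rho. \tag{4.1}
$$

**The energy.** Define

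$$
e(U)=|\Theta'|^2+\varepsilon^2|P'|^2+4\rho|P|^2,\qquad \|U\|_0^2=\int\big(e(U)+|\Theta|^2+\varepsilon^2|P|^2\big),
$$

$$
e_N=\sum_{j=0}^N\omega_j\,e(\partial_x^{N+j}U),\qquad \omega_j=\binom Nj(4\rho)^{N-j}\varepsilon^{2j},\qquad \mathcal E_N=\int e_N.
$$

The weights come from phase space. They expand the $N$-th power of $\xi^2(4\rho+\varepsilon^2\xi^2)$, which is four times the squared Bogoliubov frequency at wavenumber $\xi$. The expanding flow lowers this frequency along every ray.

**Lemma 4.** *There is $N\ge4$, depending only on $b,\delta$, with the following property. For suitable constants $D,C$ and a bounded interval $\Omega$, all independent of small $\varepsilon$, the Hilbert norm $\|U\|^2=\mathcal E_N+D\|U\|_0^2$ satisfies*

$$
\operatorname{Re}(L_\varepsilon U,U)\le-\frac\sigma3\|U\|^2+C\|U\|_{H^1(\Omega)}^2,\qquad U\in H^{2N+3}. \tag{4.2}
$$

*Proof.* Subscripts on $P,\Theta$ denote derivatives, and $l=N+j$. Call a term *negligible* if, for each $\eta>0$ and all small $\varepsilon$, it is bounded by $\eta\mathcal E_N+C_\eta\|U\|_0^2$.

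All weights have bounded logarithmic derivative. Interpolation on unit intervals therefore shows that

$$
\int\omega_j(|\Theta_k|^2+\varepsilon^2|P_k|^2)\quad(k\le l),\qquad \int\rho\omega_j|P_k|^2\quad(k<l)
$$

are negligible. By Cauchy–Schwarz, so are the products of these lower derivatives with the top derivatives in $e_N$. We compute the contributions of (3.1) to $\frac12\,d\mathcal E_N/dt$, omitting negligible terms.

*Dispersion and Kerr terms.* The pair $(-\frac12\Theta'',\ \frac12\varepsilon^2P''-2\rho P)$ contributes

$$
\sum_j\operatorname{Re}\int\omega_j\Big[\tfrac{\varepsilon^2}2\big(P_{l+2}\bar\Theta_{l+1}-P_{l+1}\bar\Theta_{l+2}\big)'-2\rho\big(P_l\bar\Theta_{l+1}\big)'-2(l+1)\rho'P_l\bar\Theta_{l+1}\Big].
$$

Integrate by parts and use $\rho\omega_j'=(N-j)\rho'\omega_j$. The term containing $\omega_j''$ is $O(\varepsilon)\mathcal E_N$. The rest is

$$
\sum_j\operatorname{Re}\int\big[\varepsilon^2\omega_j'\,P_{l+1}\bar\Theta_{l+2}-4j\rho'\omega_j\,P_l\bar\Theta_{l+1}\big].
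$$

This sum telescopes to zero, because $\varepsilon^2\omega_{j-1}'=4j\rho'\omega_j$ and $\omega_N'=0$.

*Transport.* Each term of $\mathcal E_N$ has the form $\int w|f_k|^2$ with $k\ge N$. The operator $-T$ contributes $\int(\frac12uw'-ku'w)|f_k|^2$ to it. By (4.1), the total is at most $-cN\int\rho e_N$.

*Spectral filtering.* The terms proportional to $a$ contribute

$$
-a\sum_j\int\omega_j\Big[\varepsilon^2|\Theta_{l+2}+uP_{l+1}|^2+|\varepsilon^2P_{l+2}-u\Theta_{l+1}|^2+4\rho\big(\varepsilon^2|P_{l+1}|^2+u^2|P_l|^2\big)+8\rho u\operatorname{Re}(P_l\bar\Theta_{l+1})\Big].
$$

This is at most $2a\int|u|\sqrt\rho\,e_N$.

*Gain and remaining terms.* The terms with $g$ contribute at most $\int(-\sigma+C\rho)e_N$, with $C$ independent of $N$. The terms with $q$ either carry a spare factor $\varepsilon$ or have the form $\rho\omega_j\bar P_l\Theta_k$ with $k\le l$. They are negligible.

The total is at most

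$$
\int\big(-\sigma+C_0\sqrt\rho-cN\rho\big)e_N+\text{negligible terms},
$$

where $C_0$ and $c$ depend only on $b,\delta$. For $N\ge C_0^2/(2c\sigma)$ the bracket is at most $-\sigma/2$. Hence

$$
\tfrac12\,d\mathcal E_N/dt\le-\tfrac\sigma3\mathcal E_N+C_1\|U\|_0^2.
$$

For $\int e(U)$, repeat the computation with $N=0$. By (4.1), each omitted integrand is now at most $C\sqrt\rho+o(1)$ times the density of $\|U\|_0^2$. For $\int(|\Theta|^2+\varepsilon^2|P|^2)$, the dispersion, transport and $q$ terms cancel, filtering is nonpositive, and the Kerr term is $-2\operatorname{Re}\int\rho P\bar\Theta$. Since $\rho\to0$ at infinity uniformly in $\varepsilon$,

$$
\tfrac12\,d\|U\|_0^2/dt\le-\tfrac{2\sigma}3\|U\|_0^2+C\|U\|^2_{H^1(\Omega)}.
$$

Taking $D=3C_1/\sigma$ proves (4.2). ∎

The norm satisfies, for every bounded interval $\Omega'$,

$$
c\,\varepsilon^{N+1}\|U\|_{H^{2N+1}}\le\|U\|\le C\|U\|_{H^{2N+1}},\qquad \|U\|_{H^4(\Omega')}\le C_{\Omega'}\|U\|. \tag{4.3}
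$$

Let $\mathcal L$ be $L_\varepsilon$ plus any operator of norm $o(1)$ with respect to $\|\cdot\|$. For $\operatorname{Re}\lambda\ge-\sigma/6$, Lemma 4 gives

$$
\|U\|\le C\|(\lambda-\mathcal L)U\|+C\|U\|_{H^1(\Omega)}. \tag{4.4}
$$

This has two consequences.

**(A) No high-frequency instability.** An eigenfunction satisfies $|\lambda|\,\|U\|_{H^1(\Omega)}=\|\mathcal LU\|_{H^1(\Omega)}\le C\|U\|$. By (4.4), the eigenvalues in $\operatorname{Re}\lambda\ge-\sigma/6$ are bounded uniformly in $\varepsilon$.

**(B) Compactness.** Let $\varepsilon\to0$, let $\lambda_\varepsilon\to\lambda$ with $\operatorname{Re}\lambda\ge0$, and let $\|U_\varepsilon\|$ be bounded. By (4.3), along a subsequence $U_\varepsilon\to U$ in $C^3_{\rm loc}$, and $(\lambda_\varepsilon-\mathcal L)U_\varepsilon\to(\lambda-L_0)U$ locally. If $U=0$ and $\|(\lambda_\varepsilon-\mathcal L)U_\varepsilon\|\to0$, then $\|U_\varepsilon\|\to0$ by (4.4).

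We also need a fact at fixed $\varepsilon$. After the gauge $e^{i\varphi_\varepsilon/\varepsilon}$ is undone, the linearization about a localized profile consists of $(i\varepsilon/2+a\varepsilon^2)\partial_x^2+i\mu/\varepsilon-\sigma$, its conjugate, and a relatively compact potential. So $\lambda$ minus the linearization is Fredholm of index zero for $\operatorname{Re}\lambda>-\sigma$, also on even functions. By elliptic regularity, the spectrum in this half-plane is the same in $L^2$ and in $H^{2N+1}$.

## 5 Stability and statistics of the exact soliton

**Proof of Theorem 1.** *The exact solution.* Seek it in the form

$$
e^{i(\varphi_\varepsilon-(\mu_\varepsilon+\nu)t)/\varepsilon}(R_\varepsilon+P+i\Theta/\varepsilon),
$$

with $U$ real and even and $\Theta(0)=0$. The linear part of the equation is $(U,\nu)\mapsto L_\varepsilon U+\nu(0,R_\varepsilon)$.

This map is bounded below uniformly in $\varepsilon$. Otherwise (B), applied to a sequence with $\|U_\varepsilon\|+|\nu_\varepsilon|=1$, gives a limit with $L_0U+\nu Z_1=0$. By (3.4), $\nu=0$. Then $U$ is an even element of $\operatorname{span}(Z_1,Z_2)$ with $\Theta(0)=0$, so $U=0$. The last part of (B) now contradicts the normalization. Having index zero, the map is uniformly invertible.

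The nonlinear remainder is a polynomial in $(P,\Theta,\nu)$ with no constant or linear term. By (4.3), its Lipschitz constant on a ball of radius $\eta\le1$ is at most $\varepsilon^{-N_1}\eta$, where $N_1$ depends only on $N$. For large $J$, the contraction principle gives a solution with $\|U\|+|\nu|\le\varepsilon^J$. This solution is smooth by ellipticity, and its $H^{2N+3}$ norm is at most $\varepsilon^{J-N_2}$, where $N_2$ depends only on $N$. Since $(\varphi_\varepsilon-\varphi)/\varepsilon\to0$ in $C^1$, it has the stated profile.

Fix $J$ large enough. In the variables $(P,\Theta)$, the difference $\mathcal L_\varepsilon-L_\varepsilon$ then has norm $o(1)$. The exact zero modes $i\Psi_\varepsilon/\varepsilon$ and $\Psi_\varepsilon'$ become vectors $Z_1^\varepsilon,Z_2^\varepsilon$ that converge to $Z_1,Z_2$ in $H^{2N+1}$. Their span is complemented by $X_*=\{U:\Theta(0)=\Theta'(0)=0\}$.

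*A uniform bound.* Let $\lambda_\varepsilon\to\lambda$ with $\operatorname{Re}\lambda\ge0$ and $E(\lambda)\neq0$. We claim that, for small $\varepsilon$,

$$
\|U\|+|c|\le C\,\|(\lambda_\varepsilon-\mathcal L_\varepsilon)U+c\cdot Z^\varepsilon\|,\qquad U\in X_*,\ c\in\mathbb C^2. \tag{5.1}
$$

If this fails, (B) gives a limit $(U,c)\ne0$ with $(\lambda-L_0)U+c\cdot Z=0$ and $\Theta(0)=\Theta'(0)=0$.

If $\lambda=0$, then (3.4) gives $c=0$, so $U\in\operatorname{span}(Z_1,Z_2)$ and hence $U=0$. If $\lambda\ne0$, then $U+c\cdot Z/\lambda$ is annihilated by $\lambda-L_0$ and vanishes by Lemma 1. The conditions at $x=0$ again give $c=0$ and $U=0$. This proves (5.1).

At $\lambda_\varepsilon=0$, the bound (5.1) and the vanishing of the index show that $0$ is semisimple, with eigenspace $\operatorname{span}(Z_1^\varepsilon,Z_2^\varepsilon)$.

*Part (i).* If there were no uniform gap, there would be eigenvalues $\lambda_\varepsilon\ne0$ with $\liminf\operatorname{Re}\lambda_\varepsilon\ge0$ along a sequence $\varepsilon\to0$. By (A) we may assume that they converge. Write the eigenfunction as $U+d\cdot Z^\varepsilon$ with $U\in X_*$. Then (5.1) with $c=\lambda_\varepsilon d$ forces it to vanish, a contradiction.

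For nonlinear stability we use [15, Theorem 2.1]. It concerns a parabolic equation with maximal regularity and a $C^1$ nonlinearity, and assumes that:

- the equilibria near a given one form a $C^1$ manifold tangent to the kernel of the linearization;
- $0$ is semisimple;
- the remaining spectrum lies in the open left half-plane.

Its conclusion is that the equilibrium is stable in the trace space and that nearby solutions converge exponentially to an equilibrium.

We take base space $L^2$, domain $H^2$ and trace space $H^1$. The implicit function theorem places all nearby equilibria on a two-dimensional graph over the kernel. They therefore coincide with the translation and phase orbit of $\Psi_\varepsilon$, and the theorem applies.

*Part (ii).* Let $E(\lambda_0)=0$ with $\operatorname{Re}\lambda_0>0$. Lemma 1 gives a smooth even or odd solution $U_0=R\,(p,\theta)\neq0$ of $L_0U_0=\lambda_0U_0$.

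For large $x$, substituting $\theta'=-(\lambda_0\theta+2\rho p)/u$ turns (3.2) into a first-order system for $(\theta,p)$. Its matrix tends to a triangular one with both diagonal entries $-\lambda_0/\sqrt3$. Thus $p,\theta$ and their derivatives are bounded, and $U_0$ decays exponentially with all derivatives. Consequently

$$
\|(\lambda_0-\mathcal L_\varepsilon)U_0\|\to0,\qquad \liminf\|U_0\|>0. \tag{5.2}
$$

Take a small closed disc about $\lambda_0$ whose boundary contains no zero of $E$. By (5.1), the resolvent is uniformly bounded on that boundary. If the disc contained no eigenvalue along a sequence $\varepsilon\to0$, the maximum principle would bound the resolvent at $\lambda_0$. This contradicts (5.2). ∎

**Proof of Theorem 2.** Part (a) follows from Theorem 1(i) and Lemma 3. Parts (b) and (c) follow from Theorem 1(ii) and Lemma 2. ∎

**Proof of Theorem 3.** By (5.1) at $\lambda_\varepsilon=0$, every $F\in H^{2N+1}$ can be written as

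$$
F=-\mathcal L_\varepsilon U_\varepsilon+c^\varepsilon\cdot Z^\varepsilon,\qquad \|U_\varepsilon\|+|c^\varepsilon|\le C\|F\|_{H^{2N+1}}.
$$

The term $c^\varepsilon\cdot Z^\varepsilon$ is its spectral projection. By (B), any limit point satisfies $F=-L_0U+c\cdot Z$. Applying (3.4) gives $I_\pm(F)=\delta c_1\pm4ac_2$, which determines $c$.

In the variables $(P,\Theta)$, the perturbation $\Psi_\varepsilon(p+i\theta/\varepsilon)$ converges to $R\,(p,\theta)$ in $H^{2N+1}$. This proves (2.6).

For the random field the same convergence holds in mean square, since each derivative of $p$ has finite variance independent of $x$. The functionals $c^\varepsilon$ are uniformly bounded, so dominated convergence gives, in mean square,

$$
c_1\to-\frac{p(x_s)+p(-x_s)}{\delta},\qquad c_2\to-\frac{p(x_s)-p(-x_s)}{4a}.
$$

Taking second moments gives (2.7). ∎

## Conclusions

At large chirp, the stability of a DS is governed by the sound modes between its two sonic points. The energy redistribution described in [1] is not sufficient by itself: the cubic soliton, the whole lower branch and the weakly saturated upper branch are unstable. Every upper-branch soliton from the fidelity curve to the resonance is nonlinearly stable once the chirp is large enough. Its linear phase and timing response to smooth noise is given by (2.6) and (2.7).

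The results have three limits. On the upper branch with $b_*\le b<1/2$, Theorem 1 reduces the question to the zeros of $E$, but we have not located the stability boundary. The required smallness of $\varepsilon$ depends on $(b,\delta)$, and the neighborhood in Theorem 1(i) may depend on $\varepsilon$. Energy-dependent gain saturation and white noise are not treated.
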